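# Exact scaling of the correlation sum on typical hyperbolic attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimension and entropy estimates from time series rely on the scaling law $C(m,\epsilon)\approx\epsilon^{D_2}e^{-mh_2}$. We prove this law, with a convergent prefactor, for almost every hyperbolic attractor with separated leading contraction rates and non-integer $D_2$. The phase space may have any dimension, and the contraction need not be conformal. As a consequence, local slopes and the Takens–Theiler estimator converge to $D_2$ for a single time series, down to the scale of the closest pairs up to a logarithmic factor.

## Lead Paragraph

> In practice, a correlation dimension is accepted when the slope of the correlation sum shows a plateau. The existence of the dimension does not guarantee a plateau, since the slope may oscillate at all scales. The matter is most delicate when several directions contract at different rates, because distant pieces of the attractor then overlap when seen along the most contracting ones. We show that, for a large class of attractors, persistent oscillations occur with probability zero. On small scales the pairs of points spread uniformly over some directions, follow a pure power law in one direction, and avoid the rest.

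## I. Introduction

The dimension and entropy programs of the TISEAN package of Hegger, Kantz and Schreiber [1] rest on the Grassberger–Procaccia law [2]

$$C(m,\epsilon)\approx\epsilon^{D_2}e^{-mh_2}.\tag{1}$$

Here $C(m,\epsilon)$ is the probability that two independent $m$-dimensional delay vectors are $\epsilon$-close in the maximum norm. The package reads $D_2$ from the local slope of $\ln C$, or from the Takens–Theiler estimator

$$D_{\rm TT}(\epsilon)=C(m,\epsilon)\Big/\int_0^\epsilon C(m,\epsilon')\,\frac{d\epsilon'}{\epsilon'}.\tag{2}$$

Both procedures need more than the convergence of $\ln C/\ln\epsilon$. Theiler [3] showed that an oscillating prefactor, called lacunarity, spoils (2). The consistency theorem of Borovkova, Burton and Dehling [4] assumes exact scaling.

Formulas for the exponent in terms of fluctuating expansion rates go back to Ref. [5]. They are theorems on surfaces [6], and for almost all self-affine measures with small norms [7]. For non-conformal systems there are many further results on dimension and absolute continuity. They concern solenoids [8,9], families satisfying a transversality condition [10], and planar systems [11]. Convergent prefactors have been obtained by renewal theory in self-similar and conformal settings [12,13]. I know of no earlier proof of a convergent prefactor for non-conformal attractors, which is the result of this paper.

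We combine Lalley's renewal approach [13] with the transversality method [7,14]. Integration by parts in the parameter comes from Peres and Schlag [15], and the treatment of parameter-dependent weights follows the idea of Ref. [16]. Two further steps are needed. We prove transversality for polynomial perturbations instead of assuming it (Sec. III A). We also show that the correlation integral obeys a renewal equation with an exponentially small source (Secs. III B and IV A).

### A. The class of systems

Let $U$ be a bounded open subset of $\mathbf R^d$, or the torus, and let $F$ be a $C^\infty$ embedding of $\bar U$ into $U$. We assume that $\Lambda=\bigcap_nF^n\bar U$ is hyperbolic and topologically mixing, with unstable dimension $d_u\ge1$. Let $\mu$ be its natural (SRB) measure. We write $x_n=F^nx$ and $S_nf=\sum_{i<n}f\circ F^i$. The unstable Jacobian of $F^n$ is $J_n$, and $J=J_1$.

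Suppose that the stable bundle has a dominated splitting

$$E^s=E_1\oplus\dots\oplus E_{j+1}\oplus E^{ss},\qquad j\ge0.\tag{3}$$

The $E_i$ are lines, and each summand contracts exponentially faster than the one before. The bundle $E^{ss}$ is arbitrary and may be zero.

We use a metric in which $DF$ contracts $E^s$ in one step. Let $e_i$ be a unit vector in $E_i$, and $\sigma_i(x,n)$ the factor by which $DF^n$ contracts it. Put $J^w_n=\sigma_1\cdots\sigma_j$, $J^w=J^w_1$ and $\chi=-\ln\sigma_{j+1}(\cdot,1)$. With $P$ the topological pressure, define $\gamma$, $D_2$ and $h_2$ by

$$P(-2\ln J-\ln J^w+\gamma\chi)=0,\qquad D_2=d_u+j+\gamma,\qquad h_2=-P(-2\ln J).\tag{4}$$

Let $\mathcal U$ be the open set of maps having a splitting (3) with $0<\gamma<1$. If all of $E^s$ splits into dominated lines, as for solenoids with distinct rates, this excludes only integer dimensions.

"Almost every" is meant in the sense of prevalence [17]. List the monomial vector fields $V_i$ (trigonometric ones on the torus). Choose $a_i>0$ so that $\sum a_iV_i$ converges absolutely in $C^\infty$, and draw $t_i$ independently and uniformly from $[-1,1]$. A property holds almost everywhere in $\mathcal U$ if, for every smooth $F^*$, the map $F^*+\sum t_ia_iV_i$ almost surely has the property or lies outside $\mathcal U$.

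The time series is $h(x_n)$, with $h\in C^1$. We assume that for some $m_0$ the $m_0$-dimensional delay map is injective on $\Lambda$ and has injective derivative there. Embedding theorems [18] give conditions under which this is typical.

### B. Results

**Theorem 1.** *For almost every $F\in\mathcal U$ there is a finite measure $\tilde\mu$ of full support on $\Lambda$ with the following property. For every continuous, compactly supported $\Phi(x,v)$ that is even in $v$,*

$$\lim_{\epsilon\to0}\epsilon^{-D_2}\!\iint\Phi\Big(x,\frac{y-x}{\epsilon}\Big)d\mu\,d\mu=\int\! d\tilde\mu(x)\!\int_{E^u_x}\!dv\!\int_{\mathbf R^j}\!da\!\int_{\mathbf R}\!ds\,|s|^{\gamma-1}\,\Phi\Big(x,v+\sum_{i\le j}a_ie_i+se_{j+1}\Big).\tag{5}$$

*For every observable as above and all $m\ge m_0$, the limits*

$$c_m=\lim_{\epsilon\to0}\frac{C(m,\epsilon)}{\epsilon^{D_2}},\qquad c_\infty=\lim_{m\to\infty}c_me^{mh_2}\tag{6}$$

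*exist and are positive and finite.*

Let $C_N$ be the correlation sum of $N$ points of an orbit started according to $\mu$. Pairs at most $w$ steps apart are omitted, where $w$ is the Theiler window.

**Theorem 2.** *Let $F$ and $m$ be as in Theorem 1, and let $w/\ln N\to\infty$ and $w/N\to0$. Suppose $\epsilon_N^-\le\epsilon_N^+\to0$ and $N(\epsilon_N^-)^{D_2/2}/\ln N\to\infty$. Then, in probability,*

$$\sup_{\epsilon_N^-\le\epsilon\le\epsilon_N^+}\Big|\frac{C_N(m,\epsilon)}{c_m\epsilon^{D_2}}-1\Big|\to0.\tag{7}$$

*Slopes taken over one octave converge to $D_2$ uniformly in this range. The empirical version of (2) converges to $D_2$ in probability along any sequence of scales in the range.*

## II. Phase space representation

We use the standard theory of hyperbolic sets [19] and Gibbs measures [20]. The constants $C,R,c,\beta>0$ and $\theta<1$ may change from line to line and are locally uniform in $F$. We fix a small $r$ and a Markov partition of much smaller diameter, and lift functions to the shift space when convenient.

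### A. Slices of the natural measure

Near a point $x$, the SRB property can be written

$$d\mu(z)=\prod_{n\ge1}\frac{J(y_{-n})}{J(z_{-n})}\;d\mathrm{vol}^u(z)\,d\nu(y),\qquad y\in W^s_r(x),\quad z\in W^u_r(y).\tag{8}$$

This defines a measure $\nu$ on each stable manifold. It has three standard properties.

**(S1)** Invariance of $\mu$ gives $\nu(FA)=\int_AJ^{-1}d\nu$.

**(S2)** Suppose two points of an unstable fibre share their next $\ell$ symbols. The unstable holonomy between their local stable manifolds moves points by $O(\theta^\ell)$ and has $\nu$-Jacobian $1+O(\theta^\ell)$. The conditional measures of $\mu$ on stable fibres are comparable to $\nu$.

**(S3)** Fix an unstable fibre $W$. Let $W^s(p)$ avoid the stable boundaries of the partition. For Hölder $f$ supported in $W^s_r(p)$,

$$\int f\,d\nu=\kappa_F\sum_{x\in F^\ell W}\frac{f(x)}{J_\ell(x_{-\ell})}+O(\theta^\ell\|f\|),\tag{9}$$

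where $\kappa_F\asymp1$ depends only on $F$. This is the Ruelle–Perron–Frobenius theorem for the transfer operator on pasts. For $k\le\ell$, the atoms in the $k$-th image of a local stable manifold have total weight $O(1/J_k)$.

### B. Spliced measures

The three potentials

$$\varphi_1=-\ln J,\qquad\varphi_2=-2\ln J-\ln J^w+\gamma\chi,\qquad\varphi_3=-2\ln J+h_2$$

have zero pressure. Put $\omega=\varphi_2-\varphi_1$.

By the Ruelle–Perron–Frobenius theorem there are positive Hölder functions $A_p,B_p$ with the following property. For $p=q$, the equilibrium state of $\varphi_p$ gives the cylinder of $x$ from time $-a$ to time $b-1$ the mass

$$A_p(x_{-a})\exp\big[S_a\varphi_p(x_{-a})+S_b\varphi_q(x)\big]B_q(x_b)\,\big(1+O(\theta^{\min(a,b)})\big).\tag{10}$$

For $p\ne q$, the expression (10) is the $\varphi_q$-mass times a factor that depends on the last symbol only to relative order $\theta^b$. It is also the $\varphi_p$-mass times a factor with the corresponding property for the first symbol. It is therefore consistent, up to summable errors, under summation over either symbol. In the limit it defines a finite measure $\mu_{pq}$ of full support. Note that $\mu_{11}=\mu$.

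We call $\chi$ *non-lattice* if its sums over periodic orbits generate a dense subgroup of $\mathbf R$. This holds for almost every $F$. Indeed, the ratio of the sums over two fixed orbits is smooth in $F$. Its derivative is a nonzero functional of the perturbation, continuous in the $C^1$ norm, so it does not vanish on all monomials. Each rational value is thus taken on a null set.

**Lemma 1.** *For continuous $g,g'$, as $n\to\infty$,*

$$\int g(x)g'(x_n)e^{S_n(\varphi_3-\varphi_1)}d\mu_{21}\to\mu_{23}(g)\,\mu_{31}(g').\tag{11}$$

*If $\chi$ is non-lattice and $Z$ is continuous with compact support in $\Lambda\times\mathbf R$, then as $\tau\to\infty$,*

$$\sum_{n\ge0}\int g(x_n)e^{S_n\omega}Z(x,\tau-S_n\chi)\,d\mu\to\frac{\mu_{21}(g)}{\mu_{22}(\chi)}\iint Z\,d\mu_{12}\,d\tau'.\tag{12}$$

*Proof.* Consider cylinders from time $-a$ to time $n+a$. By (10), the measure $e^{S_n(\varphi_q-\varphi_1)}\mu_{p1}$ agrees on them, up to a factor $1+O(\theta^a)$, with $A^{(a)}(x)B^{(a)}(x_n)\mu_{qq}$. The functions $A^{(a)},B^{(a)}$ are continuous and independent of $n$. As $a\to\infty$, we have $A^{(a)}\mu_{qq}\to\mu_{pq}$ and $B^{(a)}\mu_{qq}\to\mu_{q1}$ weakly. On these cylinders, $S_n\chi$ and the test functions oscillate by an amount that tends to zero with increasing $a$, uniformly in $n$.

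For fixed $a$, the limit in (11) exists because $\mu_{33}$ is mixing. For (12), convolve $Z$ in $\tau$ with a narrow kernel. The sum becomes a correlation function of the suspension flow over $\mu_{22}$ with roof $\chi$. That flow is mixing when $\chi$ is non-lattice [21].

All approximation errors are a small factor times a sum of the same form with nonnegative test functions, and such sums stay bounded. Let the width of the kernel tend to zero and $a$ to infinity. ∎

### C. Linear coordinates for close pairs

A *stable pair* consists of $x,y\in\Lambda$ with $y\in W^s_r(x)$. The differences $v_n=y_n-x_n$ obey the exact linear equation

$$v_{n+1}=\hat A_nv_n,\qquad\hat A_n=\int_0^1DF(x_n+sv_n)\,ds.$$

For negative $n$ we use the same matrices, but multiply $\hat A_n-DF(x_n)$ by a fixed smooth cutoff. The cutoff removes this difference once the pair has separated along the leaf to distance $Cr$.

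The sequence $\hat A_n$ is $O(r)$-close to $DF(x_n)$, so it has its own dominated splitting, with one-step factors $\hat\sigma_i$. A dominated splitting depends on distant times with exponentially small weight. It therefore differs from that of $DF$ by $O(|v_0|^\beta)$.

Since $v_n$ is bounded, $v_0$ has no unstable component. Let $\Delta_i(x,y)$ be its coordinate along the $i$-th line, multiplied by the convergent product of the one-step ratios $\hat\sigma_i/\sigma_i$ along the forward orbit. Then

$$\Delta_i(x_n,y_n)=\pm\sigma_i(x,n)\Delta_i(x,y),\tag{13}$$

$$v_n=\sum_{i\le j+1}\Delta_i(x_n,y_n)\,e_i(x_n)+O\big(\theta^n\sigma_{j+1}(x,n)+|v_n|^{1+\beta}\big).\tag{14}$$

Moreover, if $\Delta_1=\dots=\Delta_k=0$, then $|v_n|\le Cr\theta^n\sigma_k(x,n)$.

When $F$ depends on parameters $t$, we follow each point by structural stability, keeping its itinerary fixed. Orbits and splittings solve hyperbolic fixed point problems in the space of bounded sequences. By the implicit function theorem, their $t$-derivatives of every order are uniformly bounded. By interpolation, such a quantity has small derivatives whenever it is uniformly small. Hence the infinite product may be differentiated. The $\Delta_i$ are smooth in $t$, and their derivatives are continuous in the pair and in $F$.

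## III. Overlaps

Pairs with small $\Delta_1,\dots,\Delta_k$ approach each other faster than the leading contraction rates suggest. We first show that perturbations move these coordinates freely, and then bound the effect of such pairs.

### A. Transversality

Fix $F_0\in\mathcal U$. Let $\mathcal K$ be the compact set of its stable pairs with leaf distance between $r/C_0$ and $r/2$. Here $C_0$ is so large that every close stable pair of distinct points passes through $\mathcal K$ in the past.

**Lemma 2.** *If $r$ is small, there are $\delta_0>0$, a neighbourhood of $F_0$, and a cube $Q$ in finitely many of the $t_i$, with the following property when the other $t_i$ are frozen. For each pair in $\mathcal K$ and each $k\le j+1$, one of two alternatives holds:*

- *$|(\Delta_1,\dots,\Delta_k)|\ge\delta_0$ throughout $Q$; or*
- *$\Delta_1,\dots,\Delta_k$ can replace $k$ of the coordinates on $Q$, with uniform bounds on the change of variables.*

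*In particular, if $u_i\le Cu_{i+1}$ for all $i\le j$, then*

$$\mathrm{Leb}\{t\in Q:|\Delta_i|\le u_i\text{ for }i\le j+1\}\le C\prod_{i\le j+1}\min(1,u_i).\tag{15}$$

*Proof.* By compactness, it suffices to treat one pair with $\Delta_1=\dots=\Delta_k=0$. We must show that the derivative $V\mapsto(\dot\Delta_1,\dots,\dot\Delta_k)$ along $F_0+tV$ is onto for polynomial $V$.

Let $\pi_x$ be the invariant projection onto $E'=E_1\oplus\dots\oplus E_k$, and put $L_n=(DF^n|E'_x)^{-1}\pi_{x_n}$. Then $\|L_n\|\le C/\sigma_k(x,n)$. Differentiating the orbit equations gives

$$\dot v_{n+1}=DF(x_n)\dot v_n+[DF(y_n)-DF(x_n)]\dot y_n+V(y_n)-V(x_n).$$

Since $|v_n|\le Cr\theta^n\sigma_k(x,n)$, the limit $\mathcal L(V)=\lim L_n\dot v_n$ exists and is continuous in the $C^1$ norm of $V$.

If all $\dot\Delta_i$ with $i\le k$ vanish, then $\dot v_n$ is the derivative of the part of $v_n$ in the faster bundles. That derivative is $O(n\theta^n\sigma_k(x,n))$, so $\mathcal L(V)=0$. It is therefore enough to show that $\mathcal L$ is onto. By density of polynomials, we may use any smooth $V$ for this.

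The variation $\dot x_n$ is the bounded solution of $\dot x_{n+1}=DF(x_n)\dot x_n+V(x_n)$, and likewise for $y$. Using $\pi_x-\pi_y=O(r^\beta)$, we obtain

$$\mathcal L(V)=\sum_{i\ge1}\big[\pi_yDF^{i-1}V(y_{-i})-\pi_xDF^{i-1}V(x_{-i})\big]+\sum_{n\ge0}L_{n+1}[V(y_n)-V(x_n)]+O(r^\beta\|V\|_\infty).\tag{16}$$

Take $V=\psi e$, with $e\in E'_y$, $0\le\psi\le1$ and $\psi(y_{-1})=1$. Let $n_0$ be a large integer. There are two cases.

*The pair is not asymptotic to a periodic orbit.* Choose $\rho=r/C$ smaller than $|x_{-1}-y_{-1}|$. Let $g$ be a bump function supported in $(-1,1)$ and equal to one near zero, and put

$$\psi(z)=\prod_{i=0}^{n_1}g\big(|F^iz-y_{i-1}|/\rho\big).$$

For large $n_1$, $\psi$ vanishes at all $x_i,y_i$ with $|i|\le n_0$, except $y_{-1}$. Otherwise one of these points with $i\ne-1$ would lie on $W^s(y_{-1})$. That manifold would then be periodic, contrary to the assumption.

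Uniformly in $n_1$,

$$|\psi(y_n)-\psi(x_n)|\le\frac C\rho\sum_{i\ge0}|v_{n+i}|\le\frac{C|v_n|}{\rho}.$$

So (16) equals $e+O(\theta^{n_0}+r^\beta)|e|$.

*The pair is asymptotic to a periodic orbit.* Exchanging $x$ and $y$ if necessary, we may assume that $y$ is not periodic. We may also assume that either the two orbits are distinct or $x=y_p$ with $p>0$.

The forward orbits accumulate only on the periodic orbit. A small bump around $y_{-1}$ therefore avoids all other points $x_i,y_i$ with $i\ge-n_0$, and the second sum in (16) vanishes. For distinct orbits, (16) is again $e+O(\theta^{n_0}+r^\beta)|e|$. If $x=y_p$, there is the additional term $-DF^pe$, whose norm is at most $\theta|e|$.

The constants do not depend on $r$ or on the pair. For large $n_0$ and small $r$, the map $e\mapsto\mathcal L(\psi e)$ is thus injective, hence onto $E'_x$.

For (15), apply the two alternatives to the largest $k$ for which $u_1,\dots,u_k$ are all much smaller than $\delta_0$. ∎

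### B. Balanced kernels

For a stable pair, let $v$ be the $E^s_x$-component of $y-x$. Write $v=(a,s,b)$, with $a\in\mathbf R^j$ and $s\in\mathbf R$ the coordinates along the $e_i$, and $b\in E^{ss}_x$. We give $E^s_x$ the norm in which the $e_i$ are orthonormal and orthogonal to $E^{ss}_x$. Call a kernel $K$ on $E^s_x$ *balanced* if

$$\int K(a,s,0)\,da=0\quad\text{for all }s.$$

For $j=0$ this means $K(s,0)=0$.

Let $\mathcal E(x,\epsilon)$ be the supremum of $|\int K(v/\epsilon)\,d\nu(y)|$ over balanced kernels supported in the unit ball, with $C^{2d+6}$ norm at most one. Put

$$I(x,\epsilon)=\nu\{y:|v|\le\epsilon\},\qquad X(x,\epsilon)=\epsilon^{-(j+\gamma)}\big[\mathcal E(x,\epsilon)+\epsilon^\beta I(x,\epsilon)\big].$$

**Proposition 3.** *For almost every $F\in\mathcal U$ there are $C,c>0$ such that, for all $\tau$ and all small dyadic $\epsilon$,*

$$\sum_{n\ge0}\int_{\tau\le S_n\chi\le\tau+1}X(x,\epsilon)\,e^{S_n\omega}\,d\mu\le C\epsilon^c.\tag{17}$$

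*In particular, $\int X\,d\mu\le C\epsilon^c$.*

We work in a neighbourhood as in Lemma 2. Countably many of these suffice to cover the relevant parameters.

Put $\ell=\lceil A|\ln\epsilon|\rceil$, with $A$ so large that all $O(\theta^\ell)$ errors are $O(\epsilon^{d+3})$. Exponentials of Birkhoff sums of length $O(\ell)$ vary over the neighbourhood by at most a factor $\epsilon^{-\eta}$, and so does $\epsilon^\gamma$. Shrinking the neighbourhood makes $\eta$ as small as we like without affecting the other exponents. Fixed multiples of $\eta$ are again called $\eta$.

*Step 1: reduction to one leaf.* For each word $\alpha$ of length $\ell$, choose a point $p_\alpha$ with this future whose leaf is as in (S3). By (S2) and the Gibbs property, the left side of (17) is at most

$$C\sum_\alpha G_\alpha\Big[\int_{\text{fibre of }p_\alpha}X\,d\nu+\epsilon\Big],\qquad G_\alpha=\sum_{n=0}^\ell\exp\big[S_n\varphi_2(p_\alpha)+S_{\ell-n}\varphi_1(F^np_\alpha)\big],\tag{18}$$

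after doubling the radius in $I$. The terms with $n>\ell$ are absorbed in the term $n=\ell$. They are comparable to $\mu_{22}$-masses, and along any orbit only boundedly many $S_n\chi$ fall in an interval of fixed length.

We have $\sum_\alpha G_\alpha\le C\ell$, and $G_\alpha$ varies by at most $\epsilon^{-\eta}$. It suffices to show that the bracket in (18) has $t$-average $O(\epsilon^c)$, uniformly in $p=p_\alpha$. Markov's inequality and the Borel–Cantelli lemma then give (17), with a smaller $c$.

*Step 2: three pair sums.* Cutting off the fundamental solution of a power of the Laplacian on $E^s$ gives

$$\delta=(-\nabla^2)^qG_1+G_2,\qquad q=d+2,$$

with $G_1,G_2$ radial, compactly supported and of class $C^3$. Let $\xi(x)$ be the square of a smooth cutoff in $|x-p|$, supported well inside $W^s_r(p)$ and equal to one on the fibre of $p$. Define

$$T_0=\iint 1_{|v|\le R\epsilon}\,d\nu\,d\nu,\qquad T_1=\iint1_{|v|\le R\epsilon}\,\frac{|b|}{\epsilon}\,d\nu\,d\nu,$$

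$$T_2=-\sum_{i\le j}\ \sum_{G=G_1,G_2}\iint\xi(x)\,\partial_i^2(G*G)(v/\epsilon)\,d\nu\,d\nu.$$

In $T_0$ and $T_1$, the point $x$ ranges over a neighbourhood of the support of $\xi$, and sharp cutoffs are replaced by smooth majorants. We claim that $T_2^+=T_2+C\epsilon^\beta T_0\ge0$ and

$$\int_{\rm fibre}\mathcal E\,d\nu\le C\Big(\sqrt{T_0T_2^+}+T_1+\epsilon^\beta T_0\Big).\tag{19}$$

Write $\xi=\sum_\lambda\xi_\lambda^2$, where the $\xi_\lambda$ have supports of diameter $\sqrt\epsilon$ with bounded overlap, and Lipschitz constants $O(\epsilon^{-1/2})$. On each support, freeze the splitting at one point, project onto $E^s$, and magnify by $1/\epsilon$. Let $\nu_\lambda$ be the image of $\xi_\lambda\nu$.

For pairs with $|v|\le R\epsilon$, freezing changes $v/\epsilon$ by $O(\epsilon^\beta)$. Also $\xi_\lambda(x)-\xi_\lambda(y)=O(\sqrt\epsilon)$. Hence

$$T_2=\sum_{\lambda,i,G}\|\partial_iG*\nu_\lambda\|_2^2+O(\epsilon^\beta T_0).\tag{20}$$

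This proves the positivity of $T_2^+$.

Now let $K$ be balanced. It equals $K(a,s,0)$ times a fixed cutoff in $b$, plus a compactly supported term of size $O(|b|)$. The second term contributes $O(T_1)$. The first has zero integral in $a$, so it equals $\sum_{i\le j}\partial_iK_i$ with compactly supported $K_i$.

By the formula for $\delta$, the first term is therefore a sum of convolutions of the $\partial_iG$ with bounded functions of bounded support. Its integral against $\nu_\lambda$, centred at a point $z_0$, is at most

$$C\sum_{i,G}\int_{|z-z_0|\le C}|\partial_iG*\nu_\lambda|(z)\,dz,$$

uniformly in $K$. Integrate over $z_0$ against $\nu_\lambda$ and sum over $\lambda$. Since $\sum_\lambda\int\nu_\lambda(B(z,C))^2dz\le CT_0$, the Cauchy–Schwarz inequality and (20) give (19).

*Step 3: averaging.* Let $\langle\cdot\rangle$ denote integration over $Q$ against $\vartheta(t)\kappa_F^{-2}$. Here $\vartheta$ is a smooth bump equal to one near the centre. We show that

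$$\langle T_0\rangle\le C\epsilon^{j+\gamma-\eta},\qquad\langle T_1\rangle+|\langle T_2\rangle|\le C\epsilon^{j+\gamma+c}.\tag{21}$$

Replace $\nu$ by the atoms in (9). Their weights have logarithmic $t$-derivatives $O(\ell)$.

For a close pair of atoms $(x,y)$, let $k$ be the largest integer for which $(x_{-k},y_{-k})$ has leaf distance at most $r/2$ under $F_0$. That earlier pair lies in $\mathcal K$. Pairs with $k>\ell$, including $x=y$, have total weight at most $C\sum J_\ell^{-2}=O(\theta^\ell)$, where the sum runs over words of length $\ell$. We discard them.

For $k\le\ell$ put $u_i=\epsilon/\sigma_i(x_{-k},k)$, evaluated at $F_0$, and $u=u_{j+1}$. Fix $k$ and the word $\alpha$ formed by the last $k$ past symbols of $x$. The corresponding pairs have total weight at most

$$CJ_k^{-2}\asymp\mu_{22}[\alpha]\,\frac{\epsilon^{j+\gamma}\,u^{-\gamma}}{u_1\cdots u_j}.$$

By (13) and (15), such a pair is $O(\epsilon)$-close only for a set of $t$ of measure at most $C\epsilon^{-\eta}u_1\cdots u_j\min(1,u)$. These pairs therefore contribute at most

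$$C\epsilon^{j+\gamma-\eta}\,\mu_{22}[\alpha]\min(u^{-\gamma},u^{1-\gamma})\tag{22}$$

to each of the three averages. Summing over $\alpha$ and $k\le\ell$ proves the first bound in (21).

Fix a small $\delta>0$. Since $0<\gamma<1$, the terms with $u\notin[\epsilon^\delta,\epsilon^{-\delta}]$ gain a fixed power of $\epsilon$ in (22). For the remaining terms $k\ge c|\ln\epsilon|$, so that $\theta^k\le\epsilon^{4\delta}$ if $\delta$ is small enough. Then (14) gives

$$v/\epsilon=(\Delta_1,\dots,\Delta_{j+1},0)/\epsilon+O(\epsilon^\delta)$$

whenever either side is bounded. This settles $T_1$. It also allows us to replace $v$ by the $\Delta_i$ in $T_2$.

Each remaining term of $T_2$ then has the form

$$(\partial_iK')(\sigma_1\Delta_1^0/\epsilon,\dots,\sigma_{j+1}\Delta^0_{j+1}/\epsilon),\qquad i\le j.$$

Here $K'$ is a fixed compactly supported function, $\Delta^0=\Delta(x_{-k},y_{-k})$, and the $\sigma_l$ refer to these $k$ steps. Domination gives $u_j\le C\theta^ku$, which is small. So either the term vanishes on $Q$, or the second alternative of Lemma 2 holds for $\Delta_1^0,\dots,\Delta_j^0$.

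In the latter case there is a vector field $Y$ on $Q$, bounded in $C^1$, with $Y\Delta^0_l=\delta_{il}$ for $l\le j$. Since $Y\ln\sigma_l=O(\ell)$, the chain rule gives

$$\partial_iK'=\frac{\epsilon}{\sigma_i}\Big[Y(K')+O\Big(\ell+\frac{\sigma_{j+1}}{\epsilon}\Big)\Big]$$

on the support. Integrate $Y(K')$ by parts. Differentiating the weights, the cutoffs and $\sigma_i$ costs a factor $O(\ell)$. Compared with (22), we thus gain the factor

$$C\epsilon^{-\eta}u_j(\ell+1/u)\le C\epsilon^{-\eta}\theta^k(\ell u+1)\le C\epsilon^{2\delta}.$$

This proves (21).

By (19), (21) and the Cauchy–Schwarz inequality in $t$, the bracket in (18) has average $O(\epsilon^c)$ once $\eta$ is small. ∎

## IV. Dimensions and entropies

From now on $F$ is fixed, satisfies Proposition 3, and has non-lattice $\chi$.

### A. The renewal equation

Take a smooth, compactly supported kernel $K_0=k(a)f(s)k'(b)$. Let $k$ be even in each coordinate with $\int k=1$, let $f$ be even, and let $k'$ be radial with $k'(0)=1$. For large $\tau$ put

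$$M(x,\tau)=e^{(j+\gamma)\tau}\int K_0(e^\tau v)\,d\nu(y),$$

and cut $M$ off continuously to zero for small $\tau$. Define the continuous source $Z$ by

$$M(x_1,\tau+\chi(x))=e^{\omega(x)}M(x,\tau)+Z(x_1,\tau+\chi(x)).\tag{23}$$

Apply (S1), linearize $F$, and replace $J(y)$ by $J(x)$. For large $\tau$, the last term of (23) becomes

$$e^{(j+\gamma)\tau}\Big[\int K_1(e^\tau v)\,d\nu+O\big(e^{-\beta\tau}I(x,Re^{-\tau})\big)\Big],$$

where

$$K_1(v)=e^{(j+\gamma)\chi}J^{-1}K_0(e^\chi DFv)-e^\omega K_0(v).$$

At $b=0$, the $a$-integral of the first term of $K_1$ is $e^{\gamma\chi}(JJ^w)^{-1}f(s)=e^\omega f(s)$. Thus $K_1$ is balanced. It follows that $|Z(x_1,\tau+\chi)|\le CX(x,\epsilon)$ for a dyadic $\epsilon\asymp e^{-\tau}$.

Iterating (23) backwards and using the invariance of $\mu$, we get

$$\int g(x)M(x,\tau)\,d\mu=\sum_{n\ge0}\int g(x_n)e^{S_n\omega}Z(x,\tau-S_n\chi)\,d\mu$$

for continuous $g$. By (17), the part where the second argument of $Z$ exceeds $T$ is $O(e^{-cT})$, uniformly in $\tau$. Equation (12) applies to the rest. Letting first $\tau$ and then $T$ tend to infinity gives

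$$\int g\,M\,d\mu\to\mu_{21}(g)\,\kappa(f).$$

The number $\kappa(f)$ does not depend on $k$ and $k'$, because changing them changes $K_0$ by a balanced kernel. It is linear and nonnegative in $f$. Rescaling $\epsilon$ shows that $\kappa(f(\cdot/\lambda))=\lambda^\gamma\kappa(f)$. Hence

$$\kappa(f)=\kappa\int f(s)|s|^{\gamma-1}ds$$

for a constant $\kappa\ge0$.

Any smooth even kernel $K(x,v)$ differs by a balanced kernel from $k(a)f(x,s)k'(b)$, where $f(x,s)=\int K(x,a,s,0)\,da$. We can approximate $f$ uniformly by finite sums of products. Therefore

$$\epsilon^{-(j+\gamma)}\iint K(x,v/\epsilon)\,d\nu\,d\mu\to\kappa\int d\mu_{21}\iint K(x,a,s,0)\,|s|^{\gamma-1}ds\,da.\tag{24}$$

By approximation from above and below, (24) extends to continuous even kernels of compact support.

### B. The prefactor is positive

Partition the pasts into words $\alpha$, of variable length $n$, for which $\sigma_{j+1}\asymp\epsilon$. The part of a stable fibre with past $\alpha$ is the image under $F^n$ of a whole fibre. Its $\nu$-mass is comparable to $1/J_n$.

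In the stable manifold of the earlier fibre, take a $j$-dimensional disc $\Sigma$ of radius comparable to $r$, tangent at its centre to $E_1\oplus\dots\oplus E_j$. The fast stable manifolds, tangent to $E_{j+1}\oplus E^{ss}$, join each point of that fibre to the inner half of $\Sigma$. After $n$ steps these joining paths have length $O(\epsilon)$.

The disc $F^n\Sigma$ is tangent to a cone around the weak directions. By bounded distortion, it has volume $O(J_n^w)$. The image of the inner half stays at distance at least $c\sigma_j\gg\epsilon$ from the boundary. So our piece is covered by $O(J_n^w\epsilon^{-j})$ balls of radius $C\epsilon$. For $j=0$ one ball suffices.

The Cauchy–Schwarz inequality now gives

$$\int I(x,C\epsilon)\,d\mu\ge c\sum_\alpha\frac{\epsilon^j}{J_n^2J_n^w}\asymp\epsilon^{j+\gamma}\sum_\alpha\mu_{22}[\alpha]=\epsilon^{j+\gamma}.$$

Hence $\kappa>0$.

### C. Correlation dimension

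In (8), the density and the unstable directions are continuous. So the double integral in (5) equals

$$\epsilon^{d_u}\iint K(x,v/\epsilon)\,d\nu\,d\mu,\qquad K(x,v)=\int_{E^u_x}\Phi(x,v+v')\,dv',$$

up to an error $o\big(\epsilon^{d_u}\int I(x,C\epsilon)\,d\mu\big)$. Equation (24) proves (5), with $\tilde\mu=\kappa\mu_{21}$.

For $m\ge m_0$, delay vectors at distance at most $\epsilon$ come from points at distance $O(\epsilon)$. Their difference is linear in $y-x$ up to $o(\epsilon)$. Thus $c_m$ exists and is the mass that the limit measure in (5) gives to the bounded set

$$\Big\{(x,v):\max_{0\le i<m}|Dh\,DF^iv|\le1\Big\}.\tag{25}$$

The boundary of this set has mass zero, by homogeneity. Clearly $c_m>0$.

### D. Correlation entropy

In (25) write $v=v^s+DF^{-(m-1)}v^+$, with $v^+\in E^u(x_{m-1})$. The change of variables contributes the factor $1/J_{m-1}$.

Split the maximum at $i=m/2$. Up to an error $O(\theta^{m/2})(|v^s|+|v^+|)$, it is the larger of

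$$\sup_{i\ge0}|Dh\,DF^iv^s|\qquad\text{and}\qquad\sup_{i\ge0}|Dh\,DF^{-i}v^+|.$$

By the embedding assumption these are norms, and they depend continuously on their base points.

Let $g(x)$ and $g'(x_{m-1})$ be the masses of their unit balls under $|s|^{\gamma-1}ds\,da$ and $dv^+$. These functions are positive and continuous. By homogeneity,

$$c_m=(1+o(1))\,\kappa\int g(x)\,g'(x_{m-1})\,J_{m-1}^{-1}\,d\mu_{21}.$$

Since $J_n^{-1}=e^{-nh_2}e^{S_n(\varphi_3-\varphi_1)}$, Eq. (11) gives

$$c_\infty=\kappa\,e^{h_2}\mu_{23}(g)\,\mu_{31}(g')>0.$$

This completes the proof of Theorem 1. ∎

## V. Finite time series

We prove Theorem 2 by a second moment count of the kind used for close returns and pair correlations [22].

Fix $B>2/D_2$ and put $L=\lceil A\ln N\rceil$. Replace each point of the orbit by a fixed representative of its cylinder from time $-L$ to time $L$. For large $A$, this moves delay vectors by at most $N^{-B}$. Gibbs measures are exponentially $\psi$-mixing [20]. So groups of indices more than $3L$ apart are independent up to a factor $1+O(1/N)$.

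The number $Y$ of counted pairs at radius $\epsilon\in[\epsilon^-_N,\epsilon^+_N]$ therefore has mean $(1+o(1))\,c_m\epsilon^{D_2}N^2/2$.

For the variance, group the four indices of two pairs into clusters, linking indices at most $3L$ apart. Because $w\gg L$, the two members of a pair never share a cluster. There are three cases.

- With no link, the covariance is $O(\epsilon^{2D_2}/N)$.
- There are $O(N^3L)$ terms with one link. Let $p(x)$ be the mass of the $2\epsilon$-ball around the delay vector of $x$. By Cauchy–Schwarz, each term is at most $C\int p^2d\mu$. Since $\sup p^2\le C(m,4\epsilon)$, this is $O(\epsilon^{3D_2/2})$.
- There are $O(N^2L^2)$ terms with two links, each $O(\epsilon^{D_2})$.

Consequently,

$$\frac{\mathrm{Var}\,Y}{(\mathrm EY)^2}\le C\Big(\frac1N+\frac{L}{N\epsilon^{D_2/2}}+\frac{L^2}{N^2\epsilon^{D_2}}\Big).$$

Summed over a geometric grid of radii in $[\epsilon_N^-,\epsilon_N^+]$, the right side still tends to zero. Chebyshev's inequality and monotonicity in $\epsilon$ give (7), and with it the claim on slopes.

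For the estimator (2), split the integral at $N^{-B}$ and at $\epsilon/R$.

- The probability of any counted pair below $N^{-B}$ is $O(N^{2-BD_2})$, which tends to zero.
- The middle part has expectation $O((\epsilon/R)^{D_2})$.
- By (7), the upper part is $(1+o(1))\,c_m\epsilon^{D_2}(1-R^{-D_2})/D_2$ in probability.

Letting $R\to\infty$ completes the proof. ∎

## VI. Conclusion and perspectives

For almost every system in $\mathcal U$, the law (1) holds with a convergent prefactor. The plateau sought in Ref. [1] exists, its height is given by (4), and the Takens–Theiler estimator is consistent without an assumption of exact scaling. A Theiler window slightly longer than logarithmic suffices. The range in (7) is optimal up to a logarithmic factor, since below the scale $N^{-2/D_2}$ the expected number of pairs tends to zero.

Equation (4) also gives a dynamical cross-check for $D_2$ itself. The Kaplan–Yorke formula used for this purpose in Ref. [1] refers to the information dimension.

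### A. Cases that remain open

The proof needs uniform hyperbolicity, discrete time and noise-free data, so it does not cover the Hénon or Lorenz attractors. It also needs the first $j+1$ contracting directions to be separated, which excludes spiralling in these directions. Integer values of $D_2$ are not treated.

In (6) the limit $\epsilon\to0$ is taken before $m\to\infty$, and we give no rate in $\epsilon$. A rate would require quantitative mixing of the suspension flow in Lemma 1. It would tell how far down the scales one must go before the plateau appears.

## References

1. R. Hegger, H. Kantz, and T. Schreiber, Chaos **9**, 413 (1999); arXiv:chao-dyn/9810005.
2. P. Grassberger and I. Procaccia, Physica D **9**, 189 (1983); Phys. Rev. A **28**, 2591 (1983).
3. J. Theiler, Phys. Lett. A **133**, 195 (1988).
4. S. Borovkova, R. Burton, and H. Dehling, Ann. Appl. Probab. **9**, 376 (1999).
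5. P. Grassberger and I. Procaccia, Physica D **13**, 34 (1984).
6. D. Simpelaere, J. Stat. Phys. **76**, 1329 (1994); Ya. Pesin and H. Weiss, Chaos **7**, 89 (1997).
7. K. J. Falconer, Nonlinearity **12**, 877 (1999).
8. M. Tsujii, Nonlinearity **14**, 1011 (2001).
9. R. Mohammadpour, F. Przytycki, and M. Rams, arXiv:2003.08926; D. Galli, E. Passaglia, and A. Ulliana, arXiv:2607.27089.
10. D.-J. Feng and K. Simon, arXiv:2106.14393.
11. J. Li, W. Pan, Y. Tong, and D. Xu, arXiv:2608.30744.
12. K.-S. Lau and J. Wang, Monatsh. Math. **115**, 99 (1993).
13. S. P. Lalley, Acta Math. **163**, 1 (1989); S. Kombrink, arXiv:1512.08351.
14. M. Pollicott and K. Simon, Trans. Amer. Math. Soc. **347**, 967 (1995).
15. Y. Peres and W. Schlag, Duke Math. J. **102**, 193 (2000).
16. B. Bárány, K. Simon, B. Solomyak, and A. Śpiewak, Adv. Math. **399**, 108258 (2022); arXiv:2405.06466.
17. B. R. Hunt, T. Sauer, and J. A. Yorke, Bull. Amer. Math. Soc. **27**, 217 (1992).
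18. T. Sauer, J. A. Yorke, and M. Casdagli, J. Stat. Phys. **65**, 579 (1991).
19. M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583 (Springer, 1977).
20. R. Bowen, *Equilibrium States and the Ergodic Theory of Anosov Diffeomorphisms*, Lecture Notes in Math. 470 (Springer, 1975).
21. M. Ratner, Israel J. Math. **17**, 380 (1974); W. Parry and M. Pollicott, Astérisque **187–188** (1990), Chap. 6.
22. V. Barros, L. Liao, and J. Rousseau, Adv. Math. **344**, 311 (2019); S. Baker and M. Todd, arXiv:2606.17880.
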